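# Non-planar Spin Networks and the Length of their Decomposition

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper has two aims. The first is a Decomposition Theorem for spin networks of any genus which controls the number of Racah coefficients in the resulting formula. The second is to show that this number is close to the least that recoupling can achieve. Logarithms are to base 2.

Moussouris [10] evaluated recoupling graphs as sums of products of Racah coefficients. Ruiz [12, 13] examined the role of the embedding, restated the theorem for networks that are at most toroidal, and left higher genus open. If phase factors are admitted freely, the existence of some formula is classical [16], so the substantial question is its length. For a $3nj$-symbol, which is a network with $2n$ vertices, the best explicit bounds known to us come from trees. Any two coupling schemes are related by $n\log n+O(n)$ recouplings [6, 7], and the counting method of Sleator, Tarjan and Thurston [14] shows that $(\frac14-o(1))\,n\log n$ can be necessary. The corresponding orders of magnitude for cubic graphs and triangulated surfaces are found in [11] and [5].

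We prove that a network with $V=2n$ vertices and genus $g$ has a formula whose number of Racah coefficients is bounded both by
$$\left(\tfrac12+o(1)\right)n\log n\qquad\text{and by}\qquad 2V+(1+o(1))\,g\log g .$$
Conversely, for almost every graph, every reduction produces at least $(1/\log 14-o(1))\,n\log n$ of them. The upper bound is thus halved, and the ratio between the bounds falls from $4$ to less than $1.91$. We also prove that the recoupling diameter of the space of cubic graphs is asymptotic to $\kappa\, n\log n$ for some constant $\kappa$. We do not determine $\kappa$ exactly.

Section 1 fixes the calculus. It shows that a subgraph which stores a permutation can apply it elsewhere at linear cost and remain unchanged.

Section 2 contains the main work. In Section 2.1 we turn any large ball in the space of graphs into a fast sorting procedure, using precomputed tables in the spirit of [2]. In Section 2.2 we construct balls that grow by a factor of almost 4 per move. The folds and legal paths used there come from [15, 3], and the rigidity of fold sequences with a single illegal turn appears in [9]. In Section 2.3 we refine the encoding of [14] from 16 possibilities per move to 14.

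Section 3 brings in the embedding and derives the Decomposition Theorem.

## 1 Mathematical Framework

We first translate the problem into graph theory and then collect the operations of linear cost. Constants in $O(\cdot)$ are absolute unless stated otherwise.

### 1.1 Recoupling Graphs and their Reductions

Graphs are finite, connected and trivalent, with loops and multiple edges allowed. A graph of **rank** (first Betti number) $k$ has $V=2k-2$ vertices. Let $\mathcal X_k$ be the set of isomorphism classes of such graphs.

A recoupling graph of a compact semisimple group carries irreducible representations on its edges and intertwiners at its oriented vertices. Moussouris' algorithm evaluates it by two operations [10, 12].

- A **move** (crossing identity, or Whitehead move) acts on an edge which is not a loop. If $x,x'$ and $y,y'$ are the other half-edges at its two ends, it performs
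$$(x\,x'\mid y\,y')\longrightarrow(x\,y\mid x'\,y'). \tag{1}$$
There are two possible outcomes. By the Recoupling Theorem, the old evaluation is a finite sum, over the new labels, of the new evaluation times a loop value and one Racah coefficient.
- A **deletion** replaces a 2-cycle by an edge, or removes a loop together with the edge attaching it and suppresses the remaining 2-valent vertex. By Schur's lemma it produces no Racah coefficient.

The elimination of a 3-cycle is a move followed by a deletion. Reversing the orientation of a vertex produces only a phase factor, so we ignore orientations until Section 3.

**Definition.** A **reduction** of $X$ is a sequence of moves and deletions ending in a graph with two vertices. We write $r(X)$ for the least number of moves in a reduction. The **distance** $d(X,X')$ on $\mathcal X_k$ is the least number of moves turning $X$ into $X'$, and $D(k)$ is the diameter of $\mathcal X_k$.

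Thus $r(X)$ is the least number of Racah coefficients per term that the algorithm can achieve. A ring of 2-cycles is reduced by deletions alone, so
$$r(X)\le D(k)\qquad(X\in\mathcal X_k). \tag{2}$$

### 1.2 Lists and Pendants

We also use graphs with legs, that is, free half-edges. No move is made on a leg, so a sequence of moves remains valid however the legs are attached.

A **list** $(z_1,\dots,z_N)$ is a plane trivalent tree with a root leg and further legs $z_1,\dots,z_N$ in this order. Equivalently, it is a bracketing of these **items**. The following operations cost $O(N)$ moves [4, 7].

1. *Rebracketing.* In particular, consecutive items can be bundled into a single item, or unbundled.
2. *Splitting* a list of red and blue items into its red and blue sublists, and the inverse operation of *merging*. Indeed, start from $((z_1z_2)z_3)\cdots$. Once the first items have the form $(RB)$, one move turns $((RB)z)$ into $((Rz)B)$ or $(R(Bz))$.

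Hence a list with $s\geq 2$ colors is sorted by color in $O(N\log s)$ moves. In the left-nested bracketing, one move exchanges or bundles two neighbors, so an item can travel along a list at constant cost per item passed.

A **pendant** is a graph with exactly one leg. It may be attached to a list as an item. For $\tau\in S_k$, the pendant $Y(\tau)$ is obtained from $((x_1,\dots,x_k),(y_1,\dots,y_k))$ by joining $x_i$ to $y_{\tau(i)}$ for every $i$.

**Lemma 1.** *Every pendant of rank $k$ is within $O(k)$ moves of some $Y(\tau)$, and any two are $O(k\log k)$ moves apart. One can assign a permutation $\tau_X\in S_k$ to each $X\in\mathcal X_k$ so that*

*(i) each permutation is assigned to at most $64^k$ graphs;*

*(ii) $Y(\tau_X)$ can be turned into $Y(\tau_{X'})$ in $d(X,X')+O(k)$ moves.*

*Proof.* Cut the $k$ edges of the pendant outside a spanning tree, and draw the resulting tree in the plane. Color one half of each cut edge red and the other blue. Splitting this list gives some $Y(\tau)$. Sorting one of its two lists gives any other $Y(\tau')$.

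Define $\tau_X$ by attaching a leg to the middle of an edge of $X$ and applying this construction. Then $X$ is determined by $\tau_X$, the plane tree (at most $16^k$ choices) and the coloring (at most $4^k$ choices). This proves (i).

Forgetting the leg turns each move into a move or into the identity, so $D(k)=O(k\log k)$. Take a shortest sequence from $X$ to $X'$, letting each new edge inherit the name of the edge it replaces. One of the $3k-3$ edges is acted on only $O(\log k)$ times. Slide the leg to this edge in $O(k)$ moves. Whenever the edge is to be acted on, slide the leg off and afterwards back, at two extra moves. Finally slide the leg to its required position. This proves (ii). ∎

**Lemma 2.** *Let $Z=(z_i)_{i\in I}$ be a list indexed increasingly by $I\subseteq\{1,\dots,k\}$. Then $O(k)$ moves turn $(Z,Y(\tau))$ into $(Z',Y(\tau))$, where $Z'$ has the same items in increasing order of $\tau(i)$.*

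*Proof.* Merge $Z$ with the first list of $Y(\tau)$ and bundle each $z_i$ with $x_i$. Now $z_i$ is attached to a vertex subdividing the edge that joins $x_i$ to $y_{\tau(i)}$. Regard this vertex as part of the second list, where it bundles $z_i$ with $y_{\tau(i)}$. Unbundle and split off the $z_i$. ∎

We call this **applying** $Y(\tau)$ to $Z$.

**Definition.** Let $P_w(N)$ be the least number of moves that suffices, for every pendant $W$ of rank $w$ and every $\pi\in S_N$, to turn the left-nested list $(W,z_1,\dots,z_N)$ into $(W,z_{\pi(1)},\dots,z_{\pi(N)})$. Put
$$\kappa=\inf_w\ \limsup_{N\to\infty}\frac{P_w(N)}{N\log N}.$$

Ordinary sorting shows that $\kappa$ is finite. We call $W$ the **workspace**. By Lemma 1 it can be rebuilt into any pendant of the same rank at a cost independent of $N$.

**Lemma 3.** $D(k)\le(\kappa+o(1))\,k\log k$.

*Proof.* Fix $w$. Given two graphs, attach a leg to each and bring each into the form $Y(\tau)$. Split off both ends of $w$ of the joining edges, obtaining a pendant of rank $w$, and rebuild it into a fixed pendant $W$. The two results differ only by a permutation of one list of length $k-w$. Hence $D(k)\le P_w(k-w)+O(k)+O(w\log w)$. ∎

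## 2 Moves on Cubic Graphs

In this section we relate $\kappa$ to the growth of balls in $\mathcal X_k$ and bound it from both sides.

### 2.1 From Large Balls to Short Paths

Let $\nu(k,m)$ be the average, over $X\in\mathcal X_k$, of the number of $X'$ with $d(X,X')\le m$.

**Proposition 4.** *For all $k\ge2$ and $m\ge0$,*
$$\kappa\log\nu(k,m)\le m+O(k).$$

A permutation of $k$ items carries about $k\log k$ bits. We supply $\log\nu$ of them by moving a pendant inside a ball, and pay for the others at the rate $\kappa$. The result is again a sorting procedure, so its rate cannot be below $\kappa$.

*Proof.* Write $\nu=\nu(k,m)$.

*A small set of permutations.* A finite graph of average degree $a$ has a non-empty subgraph of minimum degree at least $a/2$. Hence there is a non-empty $\mathcal G\subseteq\mathcal X_k$ in which every member is within distance $m$ of at least $\nu/2$ members. By Lemma 1(i), each of the sets
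$$\{\pi\tau_{X'}^{-1}: X'\in\mathcal G,\ d(X,X')\le m\}\qquad(X\in\mathcal G,\ \pi\in S_k)$$
has density at least $p=\nu/(2\cdot64^k k!)$ in $S_k$. There are at most $M=64^k(k!)^2$ such sets. With positive probability, $\lceil p^{-1}\ln M\rceil+1$ random permutations meet all of them. We obtain $H\subseteq S_k$ with $|H|\ge2$ and
$$\log|H|\le k\log k-\log\nu+O(k), \tag{3}$$
such that for all $X\in\mathcal G$ and $\pi\in S_k$,
$$\pi=h\,\tau_{X'}\quad\text{for some } h\in H \text{ and } X'\in\mathcal G \text{ with } d(X,X')\le m. \tag{4}$$

*The workspace.* Let $c>\kappa$. Choose $w$, and then an integer $j\ge\log k$, so that $A=|H|^j$ satisfies $P_w(A)\le cA\log A$. Put $B=Ajk$ and fix $X_0\in\mathcal G$. Our workspace is a list of four pendants:

- a pendant of rank $w$;
- the *register* $Y(\tau_{X_0})$;
- the *table*, a list of the $A$ pendants $(Y(h_1),\dots,Y(h_j))$ with $(h_1,\dots,h_j)\in H^j$, in a fixed order;
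- $Y(\sigma)$, where $\sigma\in S_B$ transposes an $Aj\times k$ array.

*Sorting $B$ items by $k$ colors.* Group the items into $A$ rows, each consisting of $j$ blocks of $k$ items. For a given row, let $\pi_i$ be a permutation sorting its $i$-th block by color. Starting from $X_0$, use (4) repeatedly to write $\pi_i=h_i\tau_{X_i}$ with $d(X_{i-1},X_i)\le m$. Call $(h_1,\dots,h_j)$ the type of the row. Now proceed as follows.

1. Treat each row as one item. Using the pendant of rank $w$, arrange the rows by type in the order of the table. This costs at most $cAj\log|H|+O(B)$ moves. The original order of the rows will not be restored.
2. Merge the table with the rows so that each entry directly precedes the rows of its type. The entry travels past these rows, and the register travels past all rows. At each row, merge the $j$ pendants of the entry with the $j$ blocks. At block $i$, change the register into $Y(\tau_{X_i})$, apply it, and then apply $Y(h_i)$. By Lemmas 1 and 2 this sorts the block in $m+O(k)$ moves. After each row, split off the entry and reset the register, in $O(j+k\log k)=O(jk)$ moves. At the end split off the table. The total is $Ajm+O(B)$.
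3. Bundle the items of equal color in each block. The non-empty bundles are indexed by pairs (block, color) in lexicographic order. Applying $Y(\sigma)$ orders them by (color, block), in $O(B)$ moves.

The items are now sorted by color and the workspace is restored. The cost per item is at most
$$\alpha=\frac{m+c\log|H|}{k}+O(1).$$

*Permuting $N$ items.* Divide the target order into $k$ nearly equal intervals and color each item by its interval. Cut the list into pieces of $B$ items and sort each piece as above, letting the workspace travel along. Sort the last incomplete piece in the ordinary way. Bundle each piece into at most $k$ monochromatic items and sort these bundles by color in the ordinary way. Since $B\ge k\log k$, this last operation only changes the $O(1)$ in $\alpha$.

We have separated the $k$ intervals in at most $\alpha N+\beta$ moves, with $\beta$ independent of $N$. Repeat inside each interval. The recursion has depth $\lceil\log N/\log k\rceil$ and $O(N)$ calls, and the rank of the workspace does not depend on $N$. Therefore $\kappa\le\alpha/\log k$. Letting $c$ decrease to $\kappa$ gives
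$$\kappa k\log k\le m+\kappa\log|H|+O(k).$$
Substituting (3) and cancelling $\kappa k\log k$ finishes the proof. ∎

### 2.2 Unfolding Graphs of Large Girth

To use Proposition 4 we need large balls whose radius is a large multiple of $k$. We construct them around graphs of girth at least $\gamma=\lfloor\frac12\log V\rfloor$.

**Lemma 5.** *For large $k$, at least $2^{-O(k)}k!$ members of $\mathcal X_k$ have girth at least $\gamma$.*

*Proof.* Start with a cycle on $V$ vertices. Repeatedly join a uniformly chosen pair of 2-valent vertices at distance at least $\gamma-1$. By [8, Theorem 1.1], with probability tending to 1 this process ends in a cubic graph, which has girth at least $\gamma$.

While $s\ge2\sqrt V$ vertices are 2-valent, at least $s^2/4$ pairs are available. Hence each sequence of $V/2$ chords has probability at most $2^{O(V)}V^{-V}$, and each set of chords at most $2^{O(V)}V^{-V/2}$. An isomorphism class arises from at most $3V2^V$ sets of chords, since this bounds its number of rooted directed Hamilton cycles. The claim follows. ∎

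A **mark** at a vertex distinguishes one of its half-edges, the **stem**. A path is **legal** if it is locally injective and uses the stem whenever it passes through a marked vertex.

Let $u$ be marked, and let its stem belong to an edge $e$ ending at an unmarked vertex $v$. Name the other half-edges $x,x'$ at $u$ and $y,y'$ at $v$, which can be done in four ways. A **step** is the move (1), with new edge $e'$. The vertex carrying $x,y$ is again called $u$ and is marked with stem $y$. The vertex carrying $x',y'$ is again called $v$ and is unmarked.

A step comes with a homotopy equivalence $\phi$ from the new graph to the old one, which is the identity away from these edges. It fixes $v$ and sends $u$ to an interior point $p$ of $y$. On edges it is given by
$$e'\mapsto [v,p],\qquad x'\mapsto x'e,\qquad x\mapsto xe[v,p],\qquad y'\mapsto y',$$
and it sends the new $y$ to the rest of the old $y$. Up to reversal, the legal passages through the new configuration are $xy$, $x'e'y$, $x'y'$ and $y'e'y$. Their images are $xey$, $x'ey$, $x'ey'$ and $y'y$. Thus $\phi$ carries legal paths to legal paths.

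**Lemma 6.** *Let a step turn $X$ into $X'$. Let $f:X\to X_0$ be a homotopy equivalence carrying legal paths to locally injective paths. Then the step is determined by the marked graph $X'$, the vertex $u$, and the homotopy class of $f\phi$.*

*Proof.* Work in the universal covers, which are trees. The homotopy class determines the induced bijection of ends, up to a deck transformation. Fix a lift of $u$ and an end $\xi$ reached by a legal ray leaving it through the stem. Let $E$ be the set of ends reached by legal rays leaving it through the other two half-edges.

For $\zeta\in E$ the line from $\xi$ to $\zeta$ is legal, so its image under $f\phi$ is the geodesic between the images of these ends. Under $\phi$ all these lines agree until they reach $v$. There, the lines that followed $e'y'$ turn into $y'$, and all others turn into $e$. As $v$ is unmarked, $f$ keeps these two directions distinct.

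The first point at which the geodesics separate therefore divides $E$ into two classes, which depend only on the given data. One class consists of the ends in $E$ behind $e'y'$. The other contains ends behind both $e'$ and $x$, because legal paths can always be continued. This identifies $e'$ and $y'$, and hence $x$ and $x'$. ∎

**Proposition 7.** *Fix $0<\delta\le1/24$ and an integer $T\ge2$. For large $V$ there is $m\ge\delta TV/3$ such that every $X_0\in\mathcal X_k$ of girth at least $\gamma$ is within distance $m$ of at least $2^{(2-12\delta)m-V}$ members of $\mathcal X_k$.*

*Proof.* Put $q=\lfloor\delta V/(T+2)\rfloor$ and $m=T^2q$, so that $m\ge\delta TV/3$ for large $V$.

A **history** starts from the unmarked graph $X_0$ and consists of $T$ rounds of $q$ runs each. Call a vertex free if it is unmarked and has not been used in the current round. A **run** chooses a non-backtracking walk $u,v_1,\dots,v_{T+1}$ through free vertices and marks $u$ with stem towards $v_1$. It then makes $T$ steps, with the stem following the walk. At each step two choices of $x$ remain. Marks are never erased.

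Let $f$ be the composite of the maps $\phi$ from the current graph back to $X_0$. Adding a mark only removes legal paths, so $f$ always carries legal paths to locally injective paths.

*Distortion.* Give all edges unit length. The runs of one round rearrange disjoint subtrees with $T+1$ vertices each. The composite of the maps $\phi$ over a round, or over an initial part of it, is therefore homotopic to a $(2T+1)$-Lipschitz map. Thus $f$ is homotopic to a $\Lambda$-Lipschitz map, where $\Lambda=(2T+1)^T$. As $f$ is a homotopy equivalence, the current girth is at least $\gamma/\Lambda$. By induction, for large $V$ every chosen walk is a simple path and every run is defined.

*Number of histories.* At any time, at most $Tq\le\delta V$ vertices are marked and at most $q(T+2)\le\delta V$ have been used in the current round. In the subgraph induced by the free vertices, the number of edges therefore exceeds the number of vertices by at least $(\frac12-6\delta)V$. Repeatedly removing vertices of degree at most 1 does not lower this excess. What remains has degrees 2 and 3, with at least $(1-12\delta)V$ vertices of degree 3.

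We count walks in this subgraph by the entropy argument of [1]. Start the non-backtracking random walk at a uniformly chosen directed edge, of which there are at least $V$. This distribution is stationary, so each continuation has conditional entropy at least $1-12\delta$. Hence there are at least $V2^{(1-12\delta)T}$ walks for each run, and at least
$$V^{Tq}\,2^{(2-12\delta)m} \tag{5}$$
histories.

*Histories with the same outcome.* Fix a graph $X$. For each history ending in its isomorphism class, choose an identification of the final graph with $X$. We claim that the history is determined by the marks on $X$, in order of creation, and the homotopy class of $f:X\to X_0$.

Indeed, Lemma 6 determines the last step. Undoing it gives the previous marked graph and the previous homotopy class, since $\phi$ is a homotopy equivalence. After $T$ steps we erase the last mark and continue. We end with the homotopy class of an isomorphism onto $X_0$. Homotopic isomorphisms of cubic graphs are equal, since suitable lifts agree on all ends. This proves the claim.

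There are at most $(3V)^{Tq}$ ordered lists of marks. To count homotopy classes, put $\rho=\lfloor\gamma/(20\Lambda)\rfloor$ and choose a maximal set $S$ of vertices of $X$ at mutual distances greater than $2\rho$. The balls of radius $\rho$ around them are disjoint, and by the girth bound each contains at least $2^\rho$ vertices. So $|S|\le V2^{-\rho}=o(V/\log V)$.

Suppose two $\Lambda$-Lipschitz maps send each point of $S$ into the same edge of $X_0$. They are then everywhere within distance $2\Lambda(2\rho+1)+1<\gamma/2$, so they are homotopic along unique shortest paths. Hence at most $(3V/2)^{|S|}=2^{o(V)}$ homotopy classes occur.

Dividing (5) by $(3V)^{Tq}2^{o(V)}$ and using $Tq\le V/24$ gives the result. ∎

### 2.3 Counting Reductions

**Proposition 8.** *For $0<\eta<1$, the number of $X\in\mathcal X_k$ with $r(X)\le m$ is at most*
$$2\left(\frac{14}{(1-\eta)^2}\right)^{m}\left(\frac{14}{\eta}\right)^{3k}.$$

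*Proof.* Read a reduction of $X$ with the fewest moves backwards. It starts from one of the two graphs with two vertices. Its *events* are at most $m$ moves and $k-2$ insertions, the inverses of deletions.

We say that a move consumes the two ends of its edge and creates two new vertices. An insertion on an edge consumes one end of that edge and creates three new vertices. The outer half-edges are handed over to the new vertices. An event can be executed as soon as the vertices it consumes exist, and the final graph does not depend on the order.

We execute the events with a stack $u_1,\dots,u_s$ of existing vertices. For $i<s$, the vertex $u_i$ is due to be consumed by a move on an edge $e_i$ which now joins it to $u_{i+1}$. We start with a single vertex and write one letter according to the fate of the top vertex $u_s$. All unspecified choices follow a fixed rule.

- If $u_s$ is consumed by a move on an edge $e_s\ne e_{s-1}$, write a *push* naming $e_s$ and put its other end on the stack. There are two such letters, or three if $s=1$.
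- If it is consumed by the move on $e_{s-1}$, write a *pop* naming one of the two outcomes and execute the move. Replace $u_{s-1},u_s$ by one new vertex, namely the one at the end of $e_{s-2}$ if $s>2$.
- If it is consumed by an insertion, write one of six *special* letters naming the half-edge and the kind of insertion, and execute it. Replace $u_s$ by one new vertex, namely the one at the end of $e_{s-1}$ if $s>1$.
- If it is never consumed, then $s=1$. Write a seventh special letter, declare the vertex finished, and restart with an unfinished vertex.

Since $u_{i+1}$ holds one half of $e_i$, in the original order it is consumed no later than $u_i$. It is consumed strictly earlier unless the two are consumed together. So no vertex occurs twice on the stack, and the procedure is well defined.

Every vertex writes exactly one letter. Hence each move accounts for one push and one pop, and there are fewer than $3k$ special letters. Given the starting graph, the word can be replayed. It therefore determines $X$, and no word is a prefix of another.

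Say that we are in state 1 after a pop, in state 2 after a pop followed by a push along the edge just created, and in state 0 otherwise. No pop occurs in state 2, because two successive moves on one edge can be replaced by at most one.

Put $\psi_0=1$, $\psi_1=7/8$ and $\psi_2=1/2$. To a push from state $a$ to state $b$ assign $\frac14\psi_b/\psi_a$, and to a pop assign $\frac27\psi_b/\psi_a$. The values are:

| State | Available pushes and pops |
|---|---|
| 0 | at most four letters, each of value $1/4$ |
| 1 | the push along the new edge, of value $1/7$, and at most three letters of value $2/7$ |
| 2 | two pushes, each of value $1/2$ |

In each state they sum to at most 1. Multiply them by $1-\eta$ and give each special letter the value $\eta/7$. Since no word is a prefix of another, the products along all words with a given starting graph sum to at most 1.

Every maximal stretch of pushes and pops begins in state 0 and is followed by a special letter. The ratios of the $\psi$'s along it telescope to at least $1/2$. Each word thus has product at least $((1-\eta)^2/14)^m(\eta/14)^{3k}$, and the bound follows. ∎

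By Lemma 5, $\log|\mathcal X_k|\ge k\log k-O(k)$. Letting $\eta$ tend slowly to 0, we find that all but a fraction $o(1)$ of the graphs in $\mathcal X_k$ satisfy
$$r(X)\ge\left(\frac1{\log14}-o(1)\right)k\log k. \tag{6}$$

**Theorem 9. Diameter Theorem.** *We have*
$$D(k)=(\kappa+o(1))\,k\log k,\qquad \frac1{\log 14}\le\kappa\le\frac12 .$$
*Moreover, all but a fraction $o(1)$ of the pairs in $\mathcal X_k$ are at distance $(\kappa+o(1))\,k\log k$.*

*Proof.* The lower bound on $\kappa$ follows from (6), (2) and Lemma 3.

Since $|\mathcal X_k|\le64^kk!$, Lemma 5 shows that Proposition 7 applies to a fraction at least $2^{-O(k)}$ of $\mathcal X_k$. For the corresponding $m$ we get $\log\nu(k,m)\ge(2-12\delta)m-O(k)$. Proposition 4, divided by $m$, gives
$$\kappa\,(2-12\delta)\le1+O\big(1/(\delta T)\big).$$
Letting $T\to\infty$ and then $\delta\to0$ yields $\kappa\le\frac12$.

Finally, let $0<\varepsilon<\kappa$ and $m=\lfloor(\kappa-\varepsilon)k\log k\rfloor$. Proposition 4 gives $\log\nu(k,m)\le(1-\varepsilon/\kappa)k\log k+O(k)$, so $\nu(k,m)=o(|\mathcal X_k|)$. Almost all pairs are thus at distance greater than $m$, and Lemma 3 supplies the matching upper bound. ∎

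## 3 Non-planar Spin Networks

It remains to show that only the handles of an embedding contribute to the superlinear part of the cost.

### 3.1 Removing the Faces of an Embedding

**Lemma 10.** *Let a graph with $V$ vertices be cellularly embedded in the closed orientable surface of genus $g$. Deletions and at most $2V+4g$ moves, all performed within the surface, turn it into a graph with one face if $g\ge1$, and into a graph with two vertices if $g=0$.*

*Proof.* Throughout, we stop as soon as the goal is reached. First delete loops until none remain, and call the result $X$. Every face $f$ now has length $\ell(f)\ge2$. Order the faces $f_0,f_1,\dots$ so that each $f_i$ with $i\ge1$ shares an edge $e_i$ with an earlier face.

Let $X_i$ arise from $X$ by erasing $e_1,\dots,e_i$, pruning 1-valent vertices and suppressing 2-valent ones. It is cellularly embedded. Its faces are the union of $f_0,\dots,f_i$ and the later faces, which have not become longer.

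In $X_{i-1}$, the edge $e$ containing $e_i$ separates $f_i$ from the merged face. If $e$ is a loop, one deletion gives $X_i$. Otherwise, slide one end of $e$ along the boundary of $f_i$ towards the other end. Each corner passed costs one move and leaves the graph without $e$ unchanged. After at most $\ell(f_i)-2$ moves the face is bounded by a 2-cycle, and a deletion gives $X_i$.

If $X$ has $V'\le V$ vertices, Euler's formula bounds the total by
$$\sum_f(\ell(f)-2)=3V'-2\left(\tfrac12V'+2-2g\right)\le2V+4g. \qquad ∎$$

### 3.2 The Decomposition Theorem

**Theorem 11. Decomposition Theorem for Arbitrary Genus.** *Let $F$ be a connected recoupling graph of a compact semisimple group, with $V=2n$ vertices, whose graph embeds in the orientable surface of genus $g$. Then $F$ evaluates to a finite sum of products of loop values, phase factors and $r$ Racah coefficients, where*
$$r\le\left(\tfrac12+o(1)\right)n\log n\qquad\text{and}\qquad r\le 2V+b(g).$$
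*Here $b(g)=(1+o(1))\,g\log g$ as $g\to\infty$. The bounds do not depend on the group or on the labels.*

*Conversely, for almost all graphs with $2n$ vertices, every reduction produces at least $(1/\log14-o(1))\,n\log n$ Racah coefficients. In particular, there are graphs of genus at most $g$ with $4g-2$ vertices which require $(2/\log14-o(1))\,g\log g$ of them.*

*Proof.* The rank is $n+1$, so the first bound follows from (2) and Theorem 9.

For the second, take a cellular embedding of genus $g'\le g$ and adopt its vertex orientations at the cost of phase factors. Apply Lemma 10. If $g'=0$ we are done. Otherwise the remaining graph has one face, hence rank $2g'$, and at most $D(2g')$ further moves reduce it. Therefore
$$r\le2V+4g+\max_{2\le k\le2g}D(k),$$
and by Theorem 9 the last two terms sum to at most $(1+o(1))\,g\log g$.

The converse is (6). For its last assertion, note that by Euler's formula every graph of rank $2g$ has genus at most $g$. ∎

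**Remark.** Ruiz [12] expected one toroidal factor per handle. This form follows from Lemma 10 and a theorem of Disarlo and Parlier [5]: up to homeomorphism, any two one-vertex triangulations of the surface of genus $g$ are related by $O(g\log(g+1))$ flips.

Let $g\geq1$ now be the genus defined by the vertex orientations of $F$. After Lemma 10, the moves dual to these flips lead within the surface to $g$ toroidal theta-nets joined by bridges. Schur's lemma forces the trivial label on every bridge, so exactly $g$ toroidal phase factors remain. This variant uses $2V+O(g\log(g+1))$ Racah coefficients, without the constant of Theorem 11.

## Conclusion

The Decomposition Theorem holds in every genus, at a cost which is linear in the number of vertices plus about $g\log g$ for the handles. For general $3nj$-symbols, the worst-case number of Racah coefficients in an optimal reduction is now confined, asymptotically, between $0.262\,n\log n$ and $0.5\,n\log n$.

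These results have several limits. The workspace of Section 2.1 is very large, so the gain is asymptotic and we claim none for small symbols. The argument uses the cycles of the graph and does not improve the upper bound for rotations between two trees. The lower bound concerns the operations of Section 1.1, and not formulas of other kinds, such as sums over magnetic quantum numbers. For quantum groups the evaluation also depends on the position of the graph in space, which we have not treated.

The value of $\kappa$ remains open, as does the question whether the largest reduction number $r(X)$ is asymptotic to $D(k)$. By Proposition 4, any construction that improves the growth factor 4 in Proposition 7 would at once lower the constant $\frac12$.

## Bibliography

[1] N. Alon, S. Hoory and N. Linial, *The Moore bound for irregular graphs*, Graphs Combin. **18** (2002), 53–57.

[2] V. L. Arlazarov, E. A. Dinic, M. A. Kronrod and I. A. Faradzev, *On economical construction of the transitive closure of a directed graph*, Soviet Math. Dokl. **11** (1970), 1209–1210.

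[3] M. Bestvina and M. Handel, *Train tracks and automorphisms of free groups*, Ann. of Math. **135** (1992), 1–51.

[4] K. Culik II and D. Wood, *A note on some tree similarity measures*, Inform. Process. Lett. **15** (1982), 39–42.

[5] V. Disarlo and H. Parlier, *The geometry of flip graphs and mapping class groups*, Trans. Amer. Math. Soc. **372** (2019); arXiv:1411.4285.

[6] V. Fack, S. Lievens and J. Van der Jeugt, *On the diameter of the rotation graph of binary coupling trees*, Discrete Math. **245** (2002), 1–18.

[7] M. Li, J. Tromp and L. Zhang, *On the nearest neighbour interchange distance between evolutionary trees*, J. Theoret. Biol. **182** (1996), 463–467.

[8] N. Linial and M. Simkin, *A randomized construction of high girth regular graphs*, Random Structures Algorithms **58** (2021); arXiv:1911.09640.

[9] L. Mosher and C. Pfaff, *Lone axes in outer space*, Algebr. Geom. Topol. **16** (2016), 3385–3418.

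[10] J. P. Moussouris, *Quantum models of space-time based on recoupling theory*, D.Phil. thesis, Oxford, 1983.

[11] K. Rafi and J. Tao, *The diameter of the thick part of moduli space and simultaneous Whitehead moves*, Duke Math. J. **162** (2013); arXiv:1108.4150.

[12] H.-C. Ruiz, *Introduction to spin networks and towards a generalization of the Decomposition Theorem*, arXiv:1206.3457 (2012).

[13] H.-C. Ruiz, *Toroidal spin networks: towards a generalization of the Decomposition Theorem*, arXiv:1210.0865 (2012).

[14] D. D. Sleator, R. E. Tarjan and W. P. Thurston, *Short encodings of evolving structures*, SIAM J. Discrete Math. **5** (1992), 428–450.

[15] J. R. Stallings, *Topology of finite graphs*, Invent. Math. **71** (1983), 551–565.

[16] A. P. Yutsis, I. B. Levinson and V. V. Vanagas, *Mathematical Apparatus of the Theory of Angular Momentum*, Israel Program for Scientific Translations, 1962.
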